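# An exact formula for the renormalized volume of degenerating hyperbolic 3-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guillarmou, Moroianu and Rochon proved that the renormalized volume converges along certain degenerations to rank-one cusps. We give an exact formula for it, with a convergent expansion, near every boundary point of the augmented Teichmüller space of every convex cocompact 3-manifold. Compressible boundary, disconnected limits and arbitrary twisting are allowed. The same proof extends the Neumann–Zagier Dehn filling formula to the renormalized volume and gives a convergent expansion of the Weil–Petersson metric.

## 1. Introduction

Let $M$ be a compact connected oriented 3-manifold with nonempty boundary whose interior has a nonelementary convex cocompact hyperbolic metric. Each point $X$ of the Teichmüller space of $\partial M$ is the conformal boundary of a unique such manifold $M_X$. We study the renormalized volume $V_R(M_X)$ when the hyperbolic lengths $L_k$ of some curves on $X$ tend to zero. Put $L=\max L_k$.

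### Known results

* Guillarmou, Moroianu and Rochon [GMR, Theorem 4] proved $V_R(M,g_\varepsilon)\to V_R(M,g_0)$ for *admissible* degenerations. There $g_0$ is a geometrically finite metric on the same manifold, and the complex lengths $\ell_k(1+i\nu_k)$ of the pinched curves are assumed to have convergent $\nu_k$.
* Vargas Pallete [V1], [V2, Theorem 6.1] extended continuity, for incompressible boundary, to geometric limits that may be disconnected or have rank-two cusps. The Weil–Petersson Lipschitz bound [Sc] then gives the rate $O(\sqrt L)$ for pinching.
* Pinching a compressible curve sends $V_R$ to $-\infty$ [BC], with leading term $-\pi^3/L$ [SW, Theorem A.15]. Cremaschi and Giovannini [CG, Theorem 1.4] obtained $-\pi^3/L+\pi L/4$, with a controlled error, along the grafting ray of one compressible curve. Giovannini [Gi] proved that $V_R+\pi^3\sum 1/L_k$ converges when all the pinched curves are compressible.

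### New results

Let $\sigma=\bigcup\sigma_k$ be any multicurve on $\partial M$, and let $Y_0$ be a marked noded surface in which exactly $\sigma$ is pinched. We use the usual plumbing coordinates [ACG, Ch. XI], [HK]. Choose disc coordinates $\xi_k,\xi_k'$ at each node. Deform $Y_0$ away from the discs by Beltrami differentials $\sum s_a\mu_a$, where the $\mu_a$ represent a basis of the tangent space to the stratum, to get $Y_s$. Then glue by
$$\xi_k\xi_k'=t_k=e^{2\pi i\tau_k}.$$
The resulting marked surfaces $X(s,\tau)$, with $s,t$ small, include all points of Teichmüller space near $Y_0$.

Let $\mathcal C$ be the set of $k$ for which $\sigma_k$ is null-homotopic in $M$. Every other $\sigma_k$ is homotopic in $M_X$ to a multiple of a primitive closed geodesic. Index these geodesics by $j$, let $\ell_j$ be their lengths, and let $I_j$ be the corresponding sets of indices $k$. The proof shows that all $\sigma_k$ with $k\in I_j$ have the same multiplicity $m_j$ and the same small complex length $\lambda_j$. Thus $\ell_j=\operatorname{Re}\lambda_j/m_j$. Put $T_j=\sum_{k\in I_j}\tau_k$.

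**Theorem A.** *There are holomorphic functions $b_j(s,t,w)$ and real-analytic functions $e_k(s,t,v)$ and $G(s,t,w,v)$, defined near the origin with $w_j\in\mathbb C$ and $v_k\in\mathbb R$, with the following properties. For every $X=X(s,\tau)$ near $Y_0$,*
$$V_R(M_X)=-\pi^2\sum_{k\in\mathcal C}\operatorname{Im}\tau_k+\frac\pi4\sum_kL_k-\frac\pi2\sum_j\ell_j+G\big(s,t,(\lambda_j^2),(L_k^2)\big).\tag{1}$$
*The lengths are the unique small solutions of the following equations, in which $w=(\lambda_j^2)$ and $v=(L_k^2)$:*
$$m_j\lambda_j\big(T_j+b_j(s,t,w)\big)=2\pi i,\tag{2}$$
$$L_k\big(\operatorname{Im}\tau_k+e_k(s,t,v)\big)=\pi.\tag{3}$$
*The function $G$ has no linear term in $(w,v)$:*
$$G(s,t,w,v)=G(s,t,0,0)+O(|w|^2+|v|^2).\tag{4}$$
*If $\mathcal C=\emptyset$, then*
$$G(s,0,0,0)=V_R(N_s),\tag{5}$$
*where $N_s$ is the possibly disconnected cusped limit manifold with conformal boundary $Y_s$.*

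Apply the implicit function theorem to (2) and (3). It follows that $V_R+\pi^2\sum_{\mathcal C}\operatorname{Im}\tau_k$ is a **convergent power series** in the $1/\operatorname{Im}\tau_k$ and the real and imaginary parts of $s$, $t$ and the $1/T_j$. In particular $V_R+\pi^3\sum_{\mathcal C}1/L_k$ has a limit at $Y_0$, also when $\sigma$ contains curves of both kinds.

Equations (2) and (3) give $\lambda_j=O(L)$ and $t_k=O(e^{-2\pi^2/L_k})$. So if $\mathcal C=\emptyset$,
$$\boxed{V_R(M_X)=V_R(N_s)+\frac\pi4\sum_kL_k-\frac\pi2\sum_j\ell_j+O(L^4)}\tag{6}$$
uniformly in the twists $\operatorname{Re}\tau_k$.

In the setting of [GMR], the conformal boundaries converge to a noded surface, each $I_j$ is a single index, and $m_j=1$. Then (2) and (3) give $L_k=\frac12\ell_k(1+\nu_k^2)+O(L^2)$. Hence
$$V_R(M,g_\varepsilon)=V_R(N_{s(\varepsilon)})+\frac\pi8\sum_k\ell_k(\nu_k^2-3)+O(L^2),\qquad s(\varepsilon)\to0 .$$
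This implies their Theorem 4, and it needs no assumption on $\nu_k$.

The next result is the infinite-volume analogue of a formula of Neumann and Zagier [NZ].

**Theorem B.** *Let $N$ be nonelementary and geometrically finite, of infinite volume, with only rank-two cusps. For sufficiently long Dehn fillings $N'$ of all cusps, with the same conformal boundary as $N$ and with core lengths $\ell_j$,*
$$V_R(N')=V_R(N)-\frac\pi2\sum\ell_j+O\Big(\sum\ell_j^2\Big).$$

**Corollary C.** *Near any stable curve, the Weil–Petersson form equals $i\partial\bar\partial\,\Phi\big(s,t,(1/\operatorname{Im}\tau_k)\big)$, where $\Phi$ is real-analytic near the origin.*

Mazzeo–Swoboda [MS] and Melrose–Zhu [MZ] proved asymptotic expansions of this metric that allow powers of $\log L_k$. Corollary C gives an expansion that converges and has no such terms.

Theorems A and B follow from Theorem D in §3, which allows pinching and Dehn filling simultaneously. All constants are local: they depend on the limit and on the plumbing coordinates.

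The proof builds $M_X$ from a compact piece depending analytically on parameters, together with explicit tubes, and then compares it with the Fuchsian manifold of $X$. The construction combines Thurston's Dehn filling with the plumbing of cusps, as in [Kr]. Section 7 adapts the Schläfli argument of [KS] and [GMR].

## 2. Preliminaries

### The W-volume

Kleinian manifolds are taken together with their conformal boundary. A conformal metric $h$ on the boundary determines a defining function $\rho$ near the boundary by $|d\rho/\rho|_g=1$ and $\rho^2g|_\partial=h$. In the associated collar [GMR, §2.2],
$$g=\rho^{-2}\big(d\rho^2+h+\rho^2h_2+\rho^4h_4\big),\qquad \operatorname{tr}_hh_2=-K_h,\tag{7}$$
where $K_h$ is the Gauss curvature. For a compactly supported smooth function $\chi$, put
$$W(\chi;g,h)=\operatorname{FP}_{\alpha=0}\int\chi\rho^\alpha\,d\mathrm{vol}_g .$$
This is linear in $\chi$ and depends only on $g$ and $h$ near its support. We write $W(M,h)$ when $\chi=1$.

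If $\chi$ is independent of $\rho$ in a collar, then
$$W(\chi;g,e^{2\varphi}h)-W(\chi;g,h)=-\frac14\int\chi\big(|\nabla\varphi|^2+2K_h\varphi\big)\,dA_h.\tag{8}$$
This follows from (7), because the new defining function is $\rho\exp(\varphi-\frac14|\nabla\varphi|^2\rho^2+O(\rho^3))$; see [GMR, Proposition 7.1]. Denote the right side of (8) with $\chi=1$ by $S(h,e^{2\varphi}h)$. Integration by parts gives
$$S(h,h'')=S(h,h')+S(h',h'').\tag{9}$$

Let $h_*$ be the complete conformal metric of curvature $-4$, and set $V_R=W(\cdot,h_*)$. For cusped manifolds this finite part is defined by [GMR, Proposition 2.4]. For disconnected manifolds we sum over components. Every Fuchsian manifold has $V_R=0$, since $\operatorname{FP}_{\alpha=0}\int_0^\infty e^{-\alpha r}\cosh^2r\,dr=0$.

The normalization of [GMR] adds $\pi\log2\,|\chi(\partial M)|$, which is unchanged by pinching. The lengths $L_k$ are always measured in curvature $-1$.

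### The model tube

Use upper half-space coordinates $(z,u)$ on $\overline{\mathbb H}{}^3$. For $w=\lambda^2$, put
$$A_w=\begin{pmatrix}0&1\\ w/4&0\end{pmatrix},\qquad E_w(\zeta,u)=e^{\zeta A_w}\cdot(0,u),\qquad \zeta=x+iy .$$
Then $E_0$ is the identity.

For $w\ne0$, the element $e^{\zeta A_w}$ has complex length $\lambda\zeta$ and fixed points $\pm2/\lambda$. The vertical ray above $0$ meets its axis orthogonally at height $2/|\lambda|$. So $E_w$, restricted to $\mathbb C\times[0,2/|\lambda|)$, is the universal cover of the complement of the closed axis. Its deck group is generated by $\zeta\mapsto\zeta+2\pi i/\lambda$.

The distance to the axis is $r=\log(2/(|\lambda|u))$. The pulled-back metric is therefore
$$dr^2+\cosh^2 r\,(\operatorname{Re}\lambda d\zeta)^2+\sinh^2r\,(\operatorname{Im}\lambda d\zeta)^2=\frac{du^2+\big|d\zeta+\frac14\bar wu^2d\bar\zeta\big|^2}{u^2}.\tag{10}$$
Here $u$ is the defining function of $|d\zeta|^2$, and the volume density is $u^{-3}(1-|w|^2u^4/16)$. Per unit of boundary area, the W-volume of $\{u\le u_0\}$ is
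$$-\frac1{2u_0^2}-\frac{|w|^2u_0^2}{32}.\tag{11}$$
At $u_0=2/|\lambda|$ this equals $-|\lambda|^2/4$.

Now let $\Lambda=\mathbb Z+\mathbb ZT'$ with $\operatorname{Im}T'>0$. Suppose $\lambda(mT'+n)=2\pi i$, with $m\ge1$ and $n$ coprime integers. Then $\exp(\Lambda A_w)$ acts as an infinite cyclic loxodromic group. So $(\mathbb C/\Lambda)\times[0,2/|\lambda|)$ completes to a hyperbolic solid torus with meridian $mT'+n$. Its core length $\ell$ and its W-volume satisfy
$$\ell=\frac{\operatorname{Re}\lambda}{m}=\frac{|\lambda|^2\operatorname{Im}T'}{2\pi},\qquad W=-\frac{|\lambda|^2}4\operatorname{Im}T'=-\frac\pi2\ell.\tag{12}$$

## 3. The gluing theorem

A **gluing datum** consists of:

1. a finite disjoint union $N$ of oriented geometrically finite Kleinian manifolds with nonempty conformal boundary, whose groups are nonelementary, infinite cyclic or trivial;
2. finitely many marked points on $\partial N$, divided into pairs, such that every component of their complement in $\partial N$ has negative Euler characteristic;
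3. a generator of each rank-one cusp group, and a partition of the rank-one cusps into cyclically ordered sets, called cycles.

Normalize each cusp group as the group of translations by $\mathbb Z$ or by $\mathbb Z+\mathbb ZT$, with $\operatorname{Im}T>0$. In the quotient of the upper half-space, with coordinates $(\zeta,u)$, define the box
$$B_R=\{|y|\le R,\ u\le R\}\ \text{ in rank one},\qquad B_R=\{u\le R\}\ \text{ in rank two}.$$
Choose disjoint embedded half-balls $\{|(z,u)|\le1\}$ about the marked points. Fix $R$ so large that the complements of the boxes $B_{R/2}$ embed in $N$, disjointly from each other and from the half-balls. We call the complements of the $B_R$ the cusp neighbourhoods.

A rank-one cusp has an upper puncture $y=+\infty$ and a lower puncture $y=-\infty$. Join the upper puncture of each cusp to the lower puncture of its successor in the cycle, and join paired marked points. This gives a stable curve $Y_0$, possibly disconnected. Fix plumbing coordinates for it. Let $\mathcal C$ be the set of nodes that come from marked points. Let $N_s$ be the quasiconformal deformation of $N$ given by $\sum s_a\mu_a$.

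Let $j$ run over the cycles and the rank-two cusps. For a cycle, let $I_j$ be its set of nodes and put $T_j=\sum_{I_j}\tau_k$. For a rank-two cusp, let $T_j$ be its constant shape parameter $T$.

Remove the cusp neighbourhoods and half-balls from $N$. Attach a 1-handle for each pair of marked points. For each cycle attach $\mathbb T^2\times[0,1]$, by gluing the frontier annuli of its cusps, coherently oriented and in cyclic order, to disjoint parallel annuli of $\mathbb T^2\times\{0\}$. Call the result $M^\circ$.

The boundary of $M^\circ$ consists of a smoothing of $Y_0$, which we use to mark $X(s,\tau)$, and one torus for each $j$. Give that torus a homology basis $(a_j,a_j')$. Here $a_j$ is the translation by $1$, and $a_j'$ either runs once around the cycle or is the translation by $T_j$. Let $M$ be the Dehn filling of $M^\circ$ along primitive classes $m_ja_j'+n_ja_j$ with $m_j\ge1$.

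**Theorem D.** *There are $\delta>0$ and functions $b_j,e_k,G$, with the regularity stated in Theorem A and independent of the filling slopes, such that the following holds. Suppose $|s|<\delta$, $0<|t_k|<\delta$ and $|m_jT_j+n_j|>1/\delta$ for all $k$ and $j$. Then $M$ has a convex cocompact structure with conformal boundary $X(s,\tau)$. The cores of the fillings are geodesics of length $\ell_j=\operatorname{Re}\lambda_j/m_j$, where $(\lambda_j)$ is the unique small solution of*
$$\lambda_j\big(m_j(T_j+b_j(s,t,w))+n_j\big)=2\pi i,\qquad w=(\lambda_j^2).\tag{13}$$
*Formulas (1), (3) and (4) hold, and (5) holds if $\mathcal C=\emptyset$.*

Sections 4–8 prove this theorem.

## 4. Opening the cusps

Lift the group $\Gamma$ of each component of $N$ to a representation $\theta_0$ in $SL_2(\mathbb C)$. In the coordinates of a cusp $c$, the translation $\gamma_c$ by $1$ has $\theta_0(\gamma_c)=\pm e^{A_0}$. For $\theta$ near $\theta_0$ we can write
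$$\theta(\gamma_c)=\pm Ce^{A_{w_c}}C^{-1},$$
with $C$ and $w_c$ holomorphic in $\theta$, and $C=I$, $w_c=0$ at $\theta_0$. To see this, let $A=\log(\pm\theta(\gamma_c))$ and $\mathbf e=(0,1)^{\mathsf T}$. Take $w_c=-4\det A$, and let $C$ be the matrix with columns $A\mathbf e,\mathbf e$, scaled to determinant one.

In rank two, the second generator commutes with the first. It is therefore $\pm Ce^{T'A_{w_c}}C^{-1}$, with $T'$ holomorphic in $\theta$ and $T'(\theta_0)=T$.

**Lemma 1.** *The space $\operatorname{Hom}(\Gamma,SL_2(\mathbb C))$ is smooth at $\theta_0$, and the differentials $dw_c$ are linearly independent there.*

*Proof.* This is immediate for trivial and cyclic groups. For nonelementary $\Gamma$, let $E$ be the flat adjoint bundle with its canonical metric. We use two published facts.

* The character variety is smooth at $\theta_0$, with tangent space $H^1(N;E)$ ([Ka, Theorem 8.44]; see also [MP]).
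* Every closed $L^2$ one-form on the interior of $N$ with values in $E$ is exact (Raghunathan; see [MP, §2]).

Since $\theta_0$ is irreducible, the first fact gives smoothness.

Let $Q$ be the compact core obtained by deleting the cusp neighbourhoods and a collar of $\partial N$. Represent $\gamma_c$ on $\partial Q$ by the curve $\{y=0,u=R\}$. Let $P_c$ be the flat section of $E$ in the cusp given by $A_0$. On a cocycle $\psi$ we have $dw_c(\psi)=4\operatorname{tr}(\psi(\gamma_c)P_c)$.

Suppose $\sum q_c\,dw_c=0$. Then the twisted cycle $\sum q_c\gamma_c\otimes P_c$ vanishes in $H_1(Q;E)$. By Poincaré–Lefschetz duality, its dual class in $H^1(\partial Q;E)$ extends over $Q$. Hence there is a closed form $\eta$ on the interior of $N$ which, outside $Q$, equals
$$\sum_c q_cf(y)\,dy\otimes P_c .$$
Here $f$ is a bump function of integral one supported near $y=0$, made periodic in rank two. Outside $Q$ the support of $\eta$ has finite volume. The norm of $\eta$ is bounded there, because $|dy|=u$ and $|P_c|=\mathrm{const}/u$. Thus $\eta$ is $L^2$, so $\eta=dF$.

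On $\partial Q$, the section $F$ is flat outside thin annuli about the $\gamma_c$, and it changes by $q_cP_c$ across each annulus. On a non-torus component of $\partial Q$, each complementary piece carries the group of a component of $\partial N$. That group is nonelementary, so $F=0$ on the piece. Hence $q_c=0$ for rank-one cusps.

On a torus, $F$ is a constant multiple of $P_c$ outside the annulus, by invariance under $\gamma_c$. Since $P_c$ is single-valued on the torus, again $q_c=0$. ∎

The holonomy and marked points of $N_{s'}$ depend holomorphically on $s'$. By Lemma 1 we can extend them to representations $\theta_p$ and marked points that depend holomorphically on $p=(s',w)$. We arrange that $w_c=w_j$ for each cusp $c$ belonging to $j$, and that $w=0$ gives $N_{s'}$.

To realize $\theta_p$ geometrically, we construct smooth maps $F_p:\mathbb H^3\cup\Omega(\Gamma)\to SL_2(\mathbb C)$, holomorphic in $p$, such that
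$$F_0=I,\qquad F_p(\gamma x)=\theta_p(\gamma)F_p(x)\theta_0(\gamma)^{-1}.$$

* In a rank-one cusp, take $F_p=C_pe^{\zeta A_{w_j}}e^{-\zeta A_0}$.
* In a rank-two cusp, take $F_p=C_pe^{l_p(\zeta)A_{w_j}}e^{-\zeta A_0}$, where $l_p$ is real-linear with $l_p(1)=1$ and $l_p(T_j)=T_j'(p)$.
* On a lift of a marked half-ball, take a constant matrix that moves the marked point to its new position.
* On a lift of any other small ball or half-ball, take $I$.

Extend these local solutions equivariantly. The equivariance condition is linear in $F_p$, so we can patch them by a partition of unity and divide by $\sqrt{\det F_p}$. The patching takes place over a compact set. We arrange that it leaves the formulas on the cusp neighbourhoods and marked half-balls unchanged.

Put $D_p(x)=F_p(x)\cdot x$ and $g_p=D_p^*g_{\mathbb H^3}$. The map $D_p$ is $\theta_p$-equivariant and sends boundary to boundary. It is a local diffeomorphism over any fixed compact subset of $N$ when $p$ is small. In the cusp neighbourhoods $g_p$ is the model metric (10), in the coordinate $l_p(\zeta)$ for rank two. On the marked half-balls $g_p=g_0$. When $w=0$, the metric $g_p$ is defined and complete on the whole interior of $N$, so it is the metric of $N_{s'}$.

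Fix a conformal metric $h_0$ on the punctured surface that equals $|d\zeta|^2$ on its ends. At a marked point we use $z=e^{2\pi i\zeta}$. Let $h_p$ be the metric in the conformal class induced by $D_p$ that has the same area form as $h_0$. It also equals $|d\zeta|^2$ on the ends.

Call a family on a compact set *analytic* if it is smooth and extends holomorphically to complex values of its real parameters, on a neighbourhood independent of the point. This property is preserved by differentiation, integration and composition with real-analytic functions. The family $h_p$ is analytic. So is $r^2g_p$ for a fixed boundary defining function $r$, because $SL_2(\mathbb C)$ acts real-analytically on the closed ball.

## 5. Constructing the manifolds

Take parameters $\tau_k'$ with large imaginary parts, and put $t_k'=e^{2\pi i\tau_k'}$. For a cycle put $T_j'=\sum_{I_j}\tau_k'$. For a rank-two cusp, $T'_j=T_j'(p)$ is already defined.

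For each $j$, consider the collar
$$\big(\mathbb C/(\mathbb Z+\mathbb ZT_j')\big)\times[0,4R]$$
with the metric (10) for $w_j$. For a cycle, place one box in this collar for each cusp. Successive centres differ by the $\tau_k'$ of the node between the two cusps. For a rank-two cusp, use the single box $\{u\le R\}$.

Delete the boxes $B_R$ from the collars. Truncate the cusps of $(N,g_p)$ at $B_{3R}$, and glue along $B_{3R}\setminus B_R$ by the identity in the model coordinates.

On a marked half-ball put $y=-\frac1{2\pi}\log|(z,u)|$. For $k\in\mathcal C$, delete the regions $\{y\ge\operatorname{Im}\tau_k'\}$ from the two half-balls. Identify the remaining shells by the isometry extending $zz'=t_k'$.

This gives a compact manifold $Z$ diffeomorphic to $M^\circ$. It is hyperbolic, with a conformal boundary and with boundary tori $\{u=4R\}$ at finite distance. We identify it with $M^\circ$, continuously in $(p,\tau')$, so that $(a_j,a_j')$ corresponds to $(1,T_j')$. The metric $h_p$ induces a metric $h$ on the conformal boundary which is flat on the necks.

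**Lemma 2.** *The conformal boundary of $Z$ is $X(s,\tau)$, where $(s',w,t')\mapsto(s,w,t)$ is a biholomorphism near the origin and $\tau_k=\tau_k'+\beta_k$. The functions $\beta_k$ are holomorphic near the origin. When $w=0$ and $t'=0$, we have $s=s'$.*

*Proof.* Use the coordinates $z=e^{2\pi i\zeta}$ and $z'=e^{-2\pi i\zeta}$ at upper and lower punctures respectively. Every neck then has equation $zz'=t_k'$. Away from the necks, the charts $D_p$ and their transition maps depend holomorphically on $p$. So the conformal boundaries form a holomorphic family of stable curves over a full neighbourhood of $(p,t')=0$, with central fibre $Y_0$.

The plumbing family is a Kuranishi family: every deformation of $Y_0$ is locally its pullback by a holomorphic map [ACG, Ch. XI]. This gives $(s,t)$ as a holomorphic function of $(p,t')$. The smoothing parameter of a node is well defined up to a unit, so $t_k=t_k'e^{2\pi i\beta_k}$.

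The two markings agree away from the necks, so they differ by Dehn twists about the necks. By continuity the number of twists is constant, and we absorb it in the branch of $\beta_k$.

For $w=0$ and $t'=0$ the fibre is $Y_{s'}$, so $s=s'$. The differential of $(s',w,t')\mapsto(s,w,t)$ at the origin is therefore block triangular and invertible. ∎

From now on we use $(s,t,w)$ as parameters. Define $b_j=T_j'-T_j$. For a cycle this is $-\sum_{I_j}\beta_k$. For a rank-two cusp it vanishes at the origin. In both cases $b_j$ is holomorphic.

With $\epsilon_j=(m_jT_j+n_j)^{-1}$, equation (13) reads
$$\lambda_j=\frac{2\pi i\epsilon_j}{1+m_j\epsilon_jb_j(s,t,w)},\qquad w=(\lambda_j^2).$$
We have $|m_j\epsilon_j|\le1/\operatorname{Im}T_j$. The ratio $b_j/\operatorname{Im}T_j$ is small, and the derivatives of $b_j$ are bounded. For small $\delta$ the right side is thus a contraction of a fixed small ball, uniformly in the slopes. So (13) has a unique small solution.

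For this solution $\lambda_j(m_jT_j'+n_j)=2\pi i$. By §2, each collar extends to a solid torus with the required meridian. We obtain $M$ as a compact manifold with boundary, locally modelled on $\overline{\mathbb H}{}^3$. Its interior is therefore complete and convex cocompact, and its conformal boundary is $X(s,\tau)$. The core lengths are given by (12).

As $t$ and $\lambda$ tend to zero, arbitrarily large boxes fit in the solid tori. So for fixed $s$ the metrics converge smoothly on compact subsets of $N_s$ minus its marked points.

## 6. The volume formula

Fix a smooth function $\kappa$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Define a cutoff $\chi_R$ on $N$ by

* $\kappa(|y|/R)\kappa(u/R)$ in rank-one cusps,
* $\kappa(u/R)$ in rank-two cusps,
* $\kappa(y/R)$ in marked half-balls,

and by $1$ elsewhere. For a cusp $c$, let $W_c(p)$ be the W-volume of the same cutoff on the full model box, with metrics (10) and $|d\zeta|^2$. Put
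$$\mathcal A(p)=W(\chi_R;g_p,h_p)-\sum_cW_c(p).$$

**Lemma 3.** *The function $\mathcal A$ is real-analytic.*

*Proof.* Fix a boundary defining function $r$. Write $\bar g=r^2g_p$, $\rho=re^\omega$ and, near the boundary, $d\mathrm{vol}=r^{-3}J\,dr\,dA$. The equation for $\omega$ is
$$2\langle d\omega,dr\rangle_{\bar g}+r|d\omega|_{\bar g}^2=(1-|dr|_{\bar g}^2)/r .$$
It is noncharacteristic. So the Taylor coefficients of $\omega$ at $r=0$ are obtained from $\bar g$ and the boundary value of $\omega$ by differentiation and algebraic operations. They are therefore analytic families. Expanding $e^{\alpha\omega}$ gives
$$W(\chi_R;g_p,h_p)=\operatorname{FP}_{\alpha=0}\int\chi_Rr^\alpha\,d\mathrm{vol}+\frac12\int\partial_r^2(\chi_R\omega J)\big|_{r=0}\,dA .$$
Both terms are real-analytic in $p$. The same argument applies to $W_c$. ∎

On $M$, write $1=\chi_R+(1-\chi_R)$. On the $j$-th solid torus, $1-\chi_R$ is $1$ minus the sum of the model cutoffs. By (12) it contributes $-\frac\pi2\ell_j-\sum_{c\in j}W_c$.

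A 1-handle is the model (10) with $\lambda=2\pi i$, in which the level sets of $y$ are the hemispheres. By (11) it contributes
$$-\pi^2\int(1-\chi_R)\,dy=-\pi^2\operatorname{Im}\tau_k'+c_0,$$
where $c_0$ is a constant. Hence
$$W(M,h)=\mathcal B(s,t,w)-\frac\pi2\sum_j\ell_j-\pi^2\sum_{\mathcal C}\operatorname{Im}\tau_k,\qquad w=(\lambda_j^2).\tag{14}$$
Here $\mathcal B=\mathcal A+\sum_{\mathcal C}(c_0+\pi^2\operatorname{Im}\beta_k)$ is real-analytic and independent of the slopes.

### The Fuchsian comparison

Apply the same construction to a second datum. Its manifold is the union of the Fuchsian manifolds of the components of $Y_0$ minus its nodes. It has no marked points. The two cusps at each node form a cycle, with generators chosen so that the stable curve is $Y_0\sqcup\overline{Y_0}$. Suitable fixed slopes with $m_k=1$ give $\partial M\times[0,1]$.

On $\overline{Y_0}$ use the conjugate plumbing coordinates, with values $(\bar s,-\bar\tau)$. The conformal boundary is then $X\sqcup\overline X$, and the $k$-th cycle has $T_k=2i\operatorname{Im}\tau_k$. Call the cusp-opening parameters $v_k$, and restrict them to real values. We obtain a real-analytic function $\mathcal B^F(s,t,v)$. The two sides of the product give two conformal metrics $h',h''$ on $X$, depending on $(s,t,v)$.

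By the uniqueness in simultaneous uniformization, the filled manifold is the Fuchsian manifold $F_X$. Its core complex lengths are the real numbers $L_k$. Taking imaginary parts in (13) gives (3), with $e_k=\frac12\operatorname{Im}b_k^F$.

Since $V_R(F_X)=0$, formulas (14) and (8) give, at $v=(L_k^2)$,
$$0=\mathcal B^F-\frac\pi2\sum_kL_k+S(h',h_*)+S(h'',h_*).$$
Subtract half of this from $V_R(M)=W(M,h)+S(h,h_*)$ and use (9). The metric $h_*$ cancels, and we obtain (1) with
$$G=\mathcal B(s,t,w)-\tfrac12\mathcal B^F(s,t,v)+\tfrac12S(h,h')+\tfrac12S(h,h'').\tag{15}$$
This expression is defined for independent small $w$ and $v$. The next lemma shows that it is real-analytic.

**Lemma 4.** *The functions $S(h,h')$ and $S(h,h'')$ extend real-analytically to a neighbourhood of $(s,t,w,v)=0$. At $t=0$ they are given by the same integrals over the punctured surface.*

*Proof.* On a family of stable curves, the third power of the relative dualizing sheaf is relatively very ample. Choose holomorphic sections $\psi_a$ that generate it along the central fibre of the plumbing family, and put $\hat h=(\sum|\psi_a|^2)^{1/3}$. This fibre metric is real-analytic on the total space away from the nodes.

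Write $\hat h=e^{2\varphi}h=e^{2\varphi'}h'$. In any node coordinates $zz'=t'$, the form $dz/z$ generates the dualizing sheaf. On its necks $h=|dz/(2\pi z)|^2$, and $h'$ has the same form in its own coordinates. So $\varphi$ and $\varphi'$ are real-analytic on the total space near the nodes.

By (9), $S(h,h')=S(h,\hat h)-S(h',\hat h)$. Let $\mathbb A$ be the union of the necks $\{|\xi_k|,|\xi_k'|\le\epsilon\}$. Fix $\epsilon$ so small that both $h$ and $h'$ are flat on $\mathbb A$. We treat $\mathbb A$ and its complement separately.

*The complement of $\mathbb A$.* Compute this part of $S(h,\hat h)$ in the trivialization given by $D_p$. It is the sum of an integral over a fixed compact surface and integrals over annuli between circles $|z|=\mathrm{const}$ and $\partial\mathbb A$. The first integrand is an analytic family. On the annuli the integrand is real-analytic in all variables. For small $\epsilon$, each curve of $\partial\mathbb A$ is a radial graph in $z$, real-analytic in the angle and the parameters. So this part is real-analytic. The same argument applies to $S(h',\hat h)$ in its own trivialization.

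*The necks $\mathbb A$.* Both metrics are flat here, so $\varphi-\varphi'$ is harmonic. The remaining contribution is
$$-\frac14\int_{\mathbb A}\big(|\nabla\varphi|^2-|\nabla\varphi'|^2\big)=-\frac14\int_{\partial\mathbb A}(\varphi+\varphi')\,\partial_n(\varphi-\varphi').$$
The right side is real-analytic in the parameters. The identity also holds when a neck is a pair of discs, because $\varphi$ and $\varphi'$ are smooth on those discs.

The proof for $h''$ is identical. ∎

## 7. The linear term vanishes

Fix $(s,\tau)$ with all $t_k\ne0$, and put
$$U(w)=\mathcal B(s,t,w)+S(h,h_*).$$
Define $U^F(v)$ in the same way for the Fuchsian datum. By (9) and (15), $G=U(w)-\frac12U^F(v)$. So the following lemma, applied to both data, proves (4). The case where some $t_k=0$ follows by continuity.

**Lemma 5.** *The differential of $U$ vanishes at $w=0$.*

*Proof.* The manifolds $Z=Z_w$ of §5 exist for all small $w$, whether or not (13) holds. They all have conformal boundary $X(s,\tau)$. Put $u_0=4R$ and $d_j=\operatorname{Im}T_j'$. The computation that gave (14), with (11) in place of (12), gives
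$$W(Z_w,h_*)=U(w)-\pi^2\sum_{\mathcal C}\operatorname{Im}\tau_k-\sum_j\frac{d_j}{2u_0^2}+O(|w|^2).\tag{16}$$

Let a dot denote the derivative along a real line through $w=0$. Trivialize the family $Z_w$ as follows. Near the conformal boundary, the metrics have the form (7) with fixed $\rho$ and $h_*$. Near the boundary tori, the trivialization preserves $u$ and is real-linear in $\zeta$.

The scalar curvature is constant and $\operatorname{Ric}=-2g$. The variation formula for scalar curvature therefore gives
$$\tfrac12\operatorname{tr}\dot g=-\tfrac14\operatorname{div}\Theta,\qquad\Theta=\operatorname{div}\dot g-d\operatorname{tr}\dot g.\tag{17}$$
Near both boundaries $\dot g(n,\cdot)=0$, where $n$ is the outward unit normal to the level surfaces of $\rho$ or $u$. Hence
$$\Theta(n)=-\langle\dot g,\nabla n\rangle-\partial_n\operatorname{tr}\dot g .$$

Near the conformal boundary $|\dot g|=O(\rho^2)$, and $\nabla n$ is the tangential identity plus $O(\rho^2)$. Since $\operatorname{tr}h_2$ is fixed by (7), both $\operatorname{tr}\dot g$ and its normal derivative are $O(\rho^4)$. Thus $\dot W=\frac12\int\operatorname{tr}\dot g\,d\mathrm{vol}$, and this integral converges. The level surfaces have area $O(\rho^{-2})$, so the flux of $\Theta$ through them is $O(\rho^2)$ and tends to zero.

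At the $j$-th torus, $\nabla n$ is minus the tangential identity, because $w=0$. The volume density of (10) gives $\operatorname{tr}\dot g=2\dot d_j/d_j$, which is constant. The torus has area $d_j/u_0^2$, so the flux through it is $2\dot d_j/u_0^2$.

Integrating (17) gives $\dot W=-\sum_j\dot d_j/(2u_0^2)$. Comparison with (16) yields $\dot U=0$. ∎

## 8. The value on the stratum

Assume $\mathcal C=\emptyset$, and set $t=0$, $w=0$ and $v=0$. We claim that
$$V_R(N_s)=\mathcal B(s,0,0)+S(h,h_*).\tag{18}$$

Here $g_p$ and $h_p$ agree with the model throughout the cusps. So $\mathcal B=\mathcal A$ does not change if we increase $R$ in the cutoff. By scaling, $W_c=O(1/R)$. Therefore
$$\mathcal B(s,0,0)=\lim_{R\to\infty}W(\chi_R;g_p,h).$$

Write $h_*=e^{2\varphi}h$. On the ends, $h$ is flat, $\varphi=O(\log|y|)$ and $|\nabla\varphi|=O(1/|y|)$. By (8),
$$W(\chi_R;g_p,h_*)-W(\chi_R;g_p,h)\longrightarrow S(h,h_*).$$

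It remains to show that $W(\chi_R;g_p,h_*)\to V_R(N_s)$. In rank-two cusps this follows from finiteness of the volume. In a rank-one cusp put $(y,u)=r^{-1}(\cos\vartheta,\sin\vartheta)$, so that
$$d\mathrm{vol}=\frac{dx\,dr\,d\vartheta}{\sin^3\vartheta}.$$
By [GMR, Proposition 2.4], the defining function of $h_*$ is $\sin\vartheta$ times a positive function that is smooth up to $r=0$. The function $1-\chi_R$ is supported in $\{r\le1/R\}$, and its $\vartheta$-derivatives are bounded uniformly in $R$. Its finite-part integral is therefore $O(1/R)$. This proves (18).

Applied to the Fuchsian datum, (18) gives
$$0=\mathcal B^F(s,0,0)+S(h',h_*)+S(h'',h_*).$$
The conformal factors between $h$, $h'$ and $h''$ extend smoothly across the punctures. Their derivatives thus decay exponentially in $|y|$, so (9) holds with last argument $h_*$. Substitution in (15) gives $G(s,0,0,0)=V_R(N_s)$. This completes the proof of Theorem D. ∎

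## 9. Proofs of Theorems A and B and Corollary C

**Lemma 6.** *Every triple $(M,\sigma,Y_0)$ as in Theorem A comes from a gluing datum without rank-two cusps and a choice of slopes. The nodes that come from marked points correspond exactly to the null-homotopic curves.*

*Proof.* This is a form of the characteristic submanifold decomposition. By Dehn's lemma, the null-homotopic curves bound disjoint discs. Remove product neighbourhoods of these discs. They are the 1-handles, and their attaching discs will give the marked points.

Each remaining component $Q$ is irreducible and $\pi_1$-injective, so $\pi_1Q$ contains no $\mathbb Z^2$. Hence $Q$ is a ball, a solid torus, or has all boundary components of genus at least two. A ball carries none of the remaining curves. A ball, or a solid torus carrying no curve, becomes a component of $N$ with trivial or cyclic loxodromic group. A solid torus that carries curves is set aside as a filling torus $V$.

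In the remaining case, enclose each parallelism class of curves on $\partial Q$ in an annulus that ends just beyond its outermost curves. Let $P$ be the union of these annuli. Consider systems of disjoint solid tori in $Q$, each meeting $P$, whose union meets $\partial Q$ exactly in $P$. A collar of $P$ is one such system.

Choose a system with the fewest components. Subject to that, maximize the sum over its solid tori of the winding number of $P$. The maximum exists, because a loxodromic element of a discrete group has roots of bounded order.

Let $K$ be the closure of the complement of the system, and let $F$ be the union of its frontier annuli. Then $K$ is irreducible and $F$ is incompressible. We claim that every $\pi_1$-injective annulus in $(K,F)$ is homotopic into $F$.

If not, the annulus theorem [JS] gives an embedded annulus $A$ that is not homotopic into $F$. Take the union of $A\times[0,1]$ with the one or two solid tori that it meets. Choose a boundary torus of this union that meets $\partial Q$, and push the union slightly into the interior of $Q$. This torus is compressible and contains a curve that is nontrivial in $Q$. It therefore bounds a solid torus $\widehat V$. The side facing away from the union contains points of $\partial Q$, so $\widehat V$ contains the union and no other member of the system. Undoing the push gives a new system.

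By minimality, $A$ meets only one solid torus $V$. By maximality, $\pi_1V\to\pi_1\widehat V$ is onto. Let $V'$ be the closure of the component of $\widehat V\setminus V$ that contains the interior of $A$. By van Kampen's theorem, $V'$ meets $V$ in a single annulus, and this annulus carries $\pi_1V'$. Since $V'$ is aspherical, it deformation retracts to that annulus. So $A$ is homotopic into $F$, a contradiction.

Thus $(K,F)$ is pared. Each of its components has negative Euler characteristic. By Thurston's hyperbolization theorem (see [CM], [Ka]), each has a geometrically finite structure whose cusps correspond exactly to its annuli in $F$. Add these manifolds to $N$.

Now consider any filling torus $V$. An annulus of $V\cap\partial Q$ lying between neighbourhoods of consecutive curves contains an attaching disc, because $\partial M\setminus\sigma$ has no annular component. Remove a collar of each such annulus from $V$. Make this collar a component of $N$ with cyclic parabolic group.

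Around each $\partial V$, the neighbourhoods of the curves $\sigma_k$ now alternate with cusp annuli. Orient their cores in parallel. This defines the generators and the cycles. The meridian of $V$ gives a slope with $m\ne0$, since these curves are nontrivial in $M$, and we choose its sign so that $m\ge1$. Finally, a quasiconformal deformation of $N$ makes its marked noded boundary equal to $Y_0$. ∎

*Proof of Theorem A.* Apply Theorem D to the datum and the fixed slopes of Lemma 6. For small $t$ the condition on the slopes is automatic. The constructed manifold is $M_X$, since a convex cocompact structure is determined by its marked conformal boundary. The cores of the fillings are disjoint simple closed geodesics, and $\sigma_k$ winds $m_j$ times around the $j$-th core when $k\in I_j$. Absorbing $n_j/m_j$ into $b_j$ turns (13) into (2). ∎

*Proof of Theorem B.* Apply Theorem D with no nodes and $s=0$. By (1), (4) and (5), the error term is $O(\sum|\lambda_j|^4)$. Since $T_j'\to T_j$, formula (12) gives $|\lambda_j|^2=O(\ell_j)$. ∎

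*Proof of Corollary C.* Choose a handlebody $M$ in which every curve of $\sigma$ bounds a disc. The form $i\partial\bar\partial V_R$ is a nonzero constant multiple of the Weil–Petersson form [TT], [GM]. Each $\operatorname{Im}\tau_k$ is pluriharmonic, so $V_R+\pi^2\sum\operatorname{Im}\tau_k$ gives the same form. By (1) and (3), this function is real-analytic in $s$, $t$ and the $1/\operatorname{Im}\tau_k$. ∎

## References

[ACG] E. Arbarello, M. Cornalba, P. Griffiths, *Geometry of Algebraic Curves II*, Springer, 2011.

[BC] M. Bridgeman, R. Canary, *Renormalized volume and the volume of the convex core*, Ann. Inst. Fourier 67 (2017), 2083–2098.

[CG] T. Cremaschi, V. Giovannini, *Behaviour of the Schwarzian derivative on long complex projective tubes*, arXiv:2502.10071.

[CM] R. Canary, D. McCullough, *Homotopy equivalences of 3-manifolds and deformation theory of Kleinian groups*, Mem. Amer. Math. Soc. 172 (2004).

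[Gi] V. Giovannini, *Adapted renormalized volume for hyperbolic 3-manifolds with compressible boundary*, arXiv:2507.19291.

[GM] C. Guillarmou, S. Moroianu, *Chern–Simons line bundle on Teichmüller space*, Geom. Topol. 18 (2014), 327–377.

[GMR] C. Guillarmou, S. Moroianu, F. Rochon, *Renormalized volume on the Teichmüller space of punctured surfaces*, Ann. Sc. Norm. Super. Pisa (5) 17 (2017), 323–384; arXiv:1504.04721.

[HK] J. Hubbard, S. Koch, *An analytic construction of the Deligne–Mumford compactification of the moduli space of curves*, J. Differential Geom. 98 (2014).

[JS] W. Jaco, P. Shalen, *Seifert fibered spaces in 3-manifolds*, Mem. Amer. Math. Soc. 21 (1979).

[Ka] M. Kapovich, *Hyperbolic Manifolds and Discrete Groups*, Birkhäuser, 2001.

[Kr] I. Kra, *Horocyclic coordinates for Riemann surfaces and moduli spaces I*, J. Amer. Math. Soc. 3 (1990), 499–578.

[KS] K. Krasnov, J.-M. Schlenker, *On the renormalized volume of hyperbolic 3-manifolds*, Comm. Math. Phys. 279 (2008), 637–668.

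[MP] P. Menal-Ferrer, J. Porti, *Twisted cohomology for hyperbolic three manifolds*, Osaka J. Math. 49 (2012); arXiv:1001.2242.

[MS] R. Mazzeo, J. Swoboda, *Asymptotics of the Weil–Petersson metric*, arXiv:1503.02365.

[MZ] R. Melrose, X. Zhu, *Boundary behaviour of Weil–Petersson and fiber metrics for Riemann moduli spaces*, arXiv:1606.01158.

[NZ] W. Neumann, D. Zagier, *Volumes of hyperbolic three-manifolds*, Topology 24 (1985), 307–332.

[Sc] J.-M. Schlenker, *The renormalized volume and the volume of the convex core of quasifuchsian manifolds*, Math. Res. Lett. 20 (2013), 773–786.

[SW] J.-M. Schlenker, E. Witten, *No ensemble averaging below the black hole threshold*, arXiv:2202.01372.

[TT] L. Takhtajan, L.-P. Teo, *Liouville action and Weil–Petersson metric on deformation spaces, global Kleinian reciprocity and holography*, Comm. Math. Phys. 239 (2003), 183–240.

[V1] F. Vargas Pallete, *Continuity of the renormalized volume under geometric limits*, arXiv:1605.07986.

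[V2] F. Vargas Pallete, *Additive continuity of the renormalized volume under geometric limits*, arXiv:1708.04009.
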